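\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Prop}{Proposition}
\newtheorem{Lm}{Lemma}
\newtheorem{Def}{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ns}{{}^*}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\exa}[1]{\bigskip\noindent{\bf Example #1}\ }
\newcommand{\done}{\hfill$\Box$\medskip}
\title{On finite approximations of locally compact rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Glebsky, Gordon and Henson proved that a local field is not
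approximable by finite associative rings. We characterize the
approximable rings among all connected locally compact rings and all
finite dimensional algebras over local fields. Over a non-archimedean
field, an associative algebra is approximable iff it is nilpotent.
Over $\R$, it is approximable iff it is a limit of nilpotent
associative algebras with rational structure constants.

The last condition is strictly stronger than nilpotency. We construct
nilpotent real algebras that are not approximable, and we reduce
Hilbert's tenth problem over $\Q$ to the problem of recognizing the
approximable ones.

We also find exactly which sets of ring axioms can hold in arbitrarily
precise approximations of a local field. For $\R$, associativity of
multiplication and distributivity are each impossible by themselves,
already with accuracy $1/10$ on $[-3,3]$.
\end{abstract}

\section{Introduction}

A computer replaces the field $\R$ by a finite set with rounded
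operations, and some laws of arithmetic are lost in the process.
Glebsky, Gordon and Henson \cite{ggh} showed that no design can avoid
this loss. They call a locally compact algebraic system approximable
by a class of finite systems if members of the class reproduce its
operations on any compact set with any prescribed accuracy. Their
Theorem 1 says that a local field is not approximable by finite
associative rings.\footnote{A local field is a non-discrete locally
compact field. The statement in \cite{ggh} has ``infinite'' in place of
``non-discrete'', but the proof requires the latter.} The proof passes
to the affine group of the field and applies the theorem of Glebsky
and Gordon \cite{gg} that a group approximable by finite semigroups is
unimodular. This leads to two questions.

The first concerns the laws. The passage to the affine group uses both
associative laws and a distributive law. Which of them are to blame? In
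section 2 we show that associativity of multiplication is impossible
by itself, and that in characteristic $0$ the same is true of either
distributive law. All the remaining axioms of a commutative ring with
unit can be satisfied simultaneously (Corollary \ref{fields}). For
finite dimensional algebras over local fields, these two obstructions
disappear exactly when the algebra is nilpotent (Theorem \ref{local}).

The second question is which rings \emph{are} approximable. Theorem
\ref{local} answers it for associative algebras over non-archimedean
fields. Our main result, Theorem \ref{main} in section 3, answers it for
all connected locally compact rings, with the finite rings taken from
any prescribed variety (associative, commutative, Lie, and so on). In
particular, a real algebra is approximable by finite associative rings
iff its multiplication is a limit of nilpotent associative
multiplications with rational structure constants.

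One might expect every nilpotent associative algebra to be such a
limit. In section 4 we show that the condition is as complicated as
Diophantine equations over $\Q$. To each real solution $\xi$ of a
system of polynomial equations over $\Z$ we attach a nilpotent algebra
that is approximable iff $\xi$ is a limit of rational solutions
(Theorem \ref{univ}). The equation $x^2=2$ gives a nilpotent algebra
that is not approximable. Together with the recently announced
negative solution of Hilbert's tenth problem over $\Q$ \cite{oa}, the
construction shows that approximability is undecidable. Nothing else
in the paper depends on \cite{oa}.

The closest work since \cite{ggh} is that of Krupi\'nski and Machado
\cite{km}, who prove a ring analogue of the theorem of Breuillard, Green
and Tao \cite{bgt}: a finite approximate subring of an associative ring
is nilpotent, up to commensurability and a small ideal. The necessity
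of nilpotency for connected associative rings can be extracted from
their work, and we do not claim it as new. To our knowledge the exact
criterion, the arithmetic obstruction and the results on single laws
are new. Approximations of a large class of nilpotent Lie groups were
constructed by Vershik and Gordon \cite{vg}. Zilber \cite{zi}
approximates $\R$ by finite fields, but in a different sense.

Several of our tools are borrowed. The escape times of section 2 are
related to the escape norms of \cite{bgt,km}. Section 3 uses the
nonstandard description of approximability from \cite{ggh}, the
averaging of a cocycle as in Kazhdan \cite{kaz}, and the short basis
argument of Bieberbach and Zassenhaus. In section 4 equations are
encoded by von Staudt's configurations, as in Mn\"ev's universality
theorem \cite{mn}. The idea of adjoining variables to remove deformations
of negative degree comes from Jelisiejew \cite{je}. Our variables skew
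commute; the effect of this on Hochschild cohomology is known from
\cite{bgms,bo,bw}, and we prove directly the case that we need.

\section{Approximation of algebras over local fields}

Rings and algebras need not be associative or have a unit. The word
\emph{algebra} means a finite dimensional linear algebra over a field,
while a set with arbitrary operations is called a \emph{system}. Every
system that we approximate is carried by a locally compact Hausdorff
abelian group $A$, and the definition in \cite{ggh} takes the following
form.

\begin{Def}
Let $C\subseteq A$ be compact and let $W$ be a neighborhood of $0$. A
finite system $F$ of the same signature as $A$, with a map
$j\colon F\to A$, is a $(C,W)$-approximation of $A$ if
\begin{enumerate}
\item $C\subseteq j(F)+W$;
\item $j(g(x_1,\dots,x_n))-g(jx_1,\dots,jx_n)\in W$ for every operation
$g$, whenever $jx_1,\dots,jx_n$ and $g(jx_1,\dots,jx_n)$ lie in $C$.
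\end{enumerate}
The system $A$ is approximable by a class of finite systems if it has a
$(C,W)$-approximation in this class for all $C$ and $W$.
\end{Def}

When $W$ is the open ball of radius $\e$ we write $(C,\e)$.

\begin{rem}\label{terms}
Let $t(y,a_1,\dots,a_s)$ be a term with parameters $a_i\in A$. In a
precise enough approximation, replace each $a_i$ by an element whose
image is close enough to it. The resulting map $F\to F$ approximates
$y\mapsto t(y,a_1,\dots,a_s)$ on a given compact set with a given
accuracy. This follows by induction on $t$ from uniform continuity on
compact sets.
\end{rem}

Let $K$ be a local field. If $K$ is non-archimedean, $O$ denotes its ring
of integers and $\pi$ a prime element. We begin with three examples
of fixed-point arithmetic, similar to those in \cite{ggh}. Each becomes
arbitrarily precise as $n\to\infty$.

\exa{1} For $K=\R$ or $\CC$ let $M=n^{-1}\Z$ or $n^{-1}\Z[i]$,
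respectively. Take the group $F=M/(2n^2+1)M$, and let $j$ select the
representative of least absolute value. Fix a nearest point map
$K\to M$, and define $xy$ to be the class of the image of $j(x)j(y)$. This
multiplication is commutative and has a unit.

\exa{2} For non-archimedean $K$ take the group $F=\pi^{-n}O/\pi^nO$, and
let $j$ select representatives, with $j(1)=1$. Define $xy$ to be the class
of $j(x)j(y)$ if this element lies in $\pi^{-n}O$, and $0$ otherwise. Again
the multiplication is commutative and has a unit.

\exa{3} In positive characteristic, $K=k((t))$ with $k$ finite. Let $F$ be
the $k$-span of the $t^i$ with $|i|\le n$, and let $j$ be the inclusion.
Multiply in $K$ and delete the terms with $|i|>n$. This multiplication is
commutative, has a unit, and is also distributive.

\bigskip
A ring is \emph{nilpotent} if all products of sufficiently many factors
vanish, however they are bracketed. An element $u$ \emph{annihilates} $A$ if
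$uA=Au=0$. A basis $u_1,\dots,u_d$ of an algebra is \emph{triangular} if
each $u_iu_l$ is a linear combination of the $u_k$ with $k<\min(i,l)$.

\begin{Prop}\label{tri}
\begin{enumerate}
\item An algebra of dimension $d$ is nilpotent iff it has a triangular
basis, and then all products of $2^d$ factors vanish. The basis may start
with any linearly independent annihilating elements.
\item Let $u_1,\dots,u_d$ be a triangular basis. Suppose that a subring
$S$ of the ground field contains $N\ne0$ and the products of $N$ with all
structure constants. Then the $S$-module $L_N$ spanned by the vectors
$N^{-3^{d-i}}u_i$ is a subring.
\end{enumerate}
\end{Prop}

\pf{Proof} (1) In a nonzero nilpotent algebra, a longest nonzero product
is an annihilating element. Factor out annihilating elements one at a
time to obtain the basis. Conversely, a product of at least $2^d$ factors
contains $d$ nested multiplications, and each of them lowers the
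indices in a triangular basis.

(2) If $k<\min(i,l)$, then $3^{d-k}\ge 3^{d-i}+3^{d-l}+1$. \done

\begin{Th}\label{local}
Let $A$ be an algebra over a local field $K$.
\begin{enumerate}
\item If $A$ is associative, then $\la A,\times\ra$ is approximable by
finite semigroups iff $A$ is nilpotent.
\item If $K$ has characteristic $0$, then $\la A,+,\times\ra$ is
approximable by finite systems satisfying the two distributive laws iff
$A$ is nilpotent.
\item If $K$ is non-archimedean and $A$ is nilpotent, then $A$ is
approximable by finite rings satisfying all ring identities of $A$.
Hence an associative algebra over such a field is approximable by finite
associative rings iff it is nilpotent.
\end{enumerate}
\end{Th}

In (2) nothing is assumed about the finite systems except
distributivity; even their addition may be non-associative.

\begin{Cor}\label{fields}
Let $\Sigma$ be a subset of the usual axioms of a commutative associative
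ring with unit. A local field $K$ is approximable by finite systems
satisfying $\Sigma$ iff $\Sigma$ omits associativity of multiplication
and, when $K$ has characteristic $0$, omits both distributive laws.
\end{Cor}

For the reals the obstruction appears at a very low accuracy.

\begin{Prop}\label{explicit}
Each of the identities $(xy)z=x(yz)$ and $x(y+y)=xy+xy$ fails in every
$([-3,3],1/10)$-approximation of $\R$.
\end{Prop}

All the negative statements come from one observation. Given a map
$f\colon F\to F$ and disjoint sets $B,E\subseteq F$, say that $y$
\emph{escapes at time} $n\ge0$ if $f^i(y)\in B$ for $0\le i<n$ and
$f^n(y)\in E$. There is at most one such $n$.

\begin{Lm}\label{escape}
Let $F$ be finite and let $g\colon F\to F$ commute with $f$. If
$g(B\cup E)\subseteq B$ and every element of $g(E)$ escapes, then
$E=\emptyset$.
\end{Lm}

\pf{Proof} Elements of $E$ escape at time $0$. So if $E\neq\emptyset$, there
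is a $y$ with the largest escape time $n$. For $i\le n$ we have
$f^i(g(y))=g(f^i(y))\in B$. The element $f^n(g(y))$ lies in $g(E)\subseteq B$,
so it escapes at a time $n'\ge1$. Then $g(y)$ escapes at time $n+n'>n$, a
contradiction. \done

\pf{Proof of Proposition \ref{explicit}} Choose $u,v\in F$ with
$2<ju<2.2$ and $0.2<jv<0.4$. Put $g(y)=vy$. Put $f(y)=yu$ if the first
identity holds, and otherwise $f(y)=y+y$. If either identity holds, $f$
and $g$ commute. Let
$$B=\{y\mid |jy|\le1.3\},\qquad E=\{y\mid 1.3<|jy|\le3\}.$$
For $y\in B\cup E$ we have $|jg(y)|<1.3$, and for $y\in E$ we have
$|jg(y)|>0.16$. If $y\in B$ and $|jy|>0.16$, then
$$|jy|+0.06<2|jy|-0.1<|jf(y)|<2.96.$$
Hence every element of $g(E)$ escapes. Since $u\in E$, this contradicts
Lemma \ref{escape}. \done

\begin{Lm}\label{operator}
Let $\Phi$ be a non-nilpotent linear operator on a finite dimensional
$K$-space $V$. If $|\sigma|$ is large enough, and $|\tau|>0$ is small enough
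depending on $\sigma$, then $\la V,\sigma\Phi,\tau\Phi\ra$ is not approximable
by finite sets with two commuting maps.
\end{Lm}

\pf{Proof} Write $V=V_1\oplus V_0$, with $\Phi$ invertible on $V_1\neq0$ and
nilpotent on $V_0$. Fix a norm on $V_1$. For $\sigma$ and $\tau$ as stated there
are $M\ge3$ and $\delta>0$ such that
$$2|v|\le|\sigma\Phi v|\le(M-1)|v|,\qquad
\delta|v|\le|\tau\Phi v|\le |v|/(2M)\qquad(v\in V_1).$$
Rescaling a basis of $V_0$ in which $\Phi$ is strictly triangular gives a
norm on $V_0$ for which $\sigma\Phi$ and $\tau\Phi$ have norm at most $1/2$. Give
$V$ the maximum of the two norms. Fix $v\in V_1$ with $0<|v|\le1/2$, put
$\e=\min(\delta,|v|)/3$, and let $C$ be the closed ball of radius $M$.

Suppose that $\la F,f,g\ra$, with $j=(j_1,j_0)$, is a $(C,\e)$-approximation
and that $fg=gf$. Put
$$B=\{y\mid |jy|\le1\},\qquad E=\{y\mid 1<|j_1y|\le M,\ |j_0y|\le1\}.$$
If $y\in B$ and $|j_1y|\ge2\e$, then $f(y)\in B\cup E$ and
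$|j_1f(y)|\ge|j_1y|+\e$. So all such $y$ escape. One of them approximates $v$,
and therefore $E\ne\emptyset$. For $y\in B\cup E$ we have
$|jg(y)|\le1/2+\e\le1$, and for $y\in E$ we have
$|j_1g(y)|\ge\delta-\e\ge2\e$. This contradicts Lemma \ref{escape}. \done

\pf{Proof of Theorem \ref{local}} (1) If $A$ is nilpotent, a finite
$\e$-net for $C$ generates a finite subsemigroup, which is the required
approximation. If $A$ is not nilpotent, it contains an idempotent
$e\neq0$. Put $\Phi v=eve$, take a large $\sigma$, and fix $\lambda\in K$ with
$0<|\lambda|<1$. In an approximating semigroup let $a$ and $b$ approximate
$\sigma\lambda^{-1}e$ and $\lambda e$. The maps $y\mapsto ayb$ and
$y\mapsto ayb^{k+1}$ commute. By Remark \ref{terms} they approximate
$\sigma\Phi$ and $\sigma\lambda^k\Phi$. For a large fixed $k$ this contradicts
Lemma \ref{operator}.

(3) Apply Proposition \ref{tri} with $S=O$ and $N$ a high power of $\pi$. The
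compact open subring $L_N$ then contains a given compact set. The finite
rings $L_N/\pi^kL_N$, with any choice of representatives $j$, approximate
$A$ on this set with error in $\pi^kL_N$. The last assertion follows from
this and (1).

(2) Sufficiency follows from (3) and, for $K=\R,\CC$, from Corollary
\ref{allrings} below, whose proof does not use the present theorem.
Suppose $A$ is not nilpotent. By Levitzki's theorem, a semigroup of
nilpotent matrices can be made simultaneously strictly triangular.
Hence some composition $\Phi$ of left and right multiplications of $A$ is
not nilpotent. Every scalar multiple of $\Phi$ is again such a composition.
So in a distributive approximation $F$ it is approximated by an
endomorphism of $\la F,+\ra$. Every such endomorphism commutes with
$h(y)=(\dots(y+y)+\dots)+y$, where there are $q$ summands.

If $K$ is archimedean, take $q=2$ and $\tau=2^{-k}\sigma$, let the
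endomorphism $g$ approximate $\tau\Phi$, and put $f=h^kg$. If $K$ extends
$\Q_p$, take $q=p$ and $\tau=p^k\sigma$, let the endomorphism $f$ approximate
$\sigma\Phi$, and put $g=h^kf$. In both cases $f$ and $g$ commute and
approximate $\sigma\Phi$ and $\tau\Phi$. For large $|\sigma|$ and then large $k$
this contradicts Lemma \ref{operator}. \done

\pf{Proof of Corollary \ref{fields}} Sufficiency follows from Examples
1--3, and Theorem \ref{local}(1) excludes associativity. For $A=K$ we may
take $\Phi$ in the proof of (2) to be multiplication by $1$, on whichever
side we wish. Then only one distributive law is used. \done

\section{Characterization of approximable connected rings}

Fix a \emph{variety} $\V$ of rings, that is, a class defined by
identities $p=0$, where the $p$ are non-associative polynomials over $\Z$
without constant term.

Let $R$ be a connected locally compact ring. We recall the classical fact
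(see \cite[Fact 2.14]{km}) that every compact additive subgroup $N$
annihilates $R$, and so is an ideal. Associativity is not needed for
this. If $\chi$ is a character of $R$, then $x\mapsto\chi(x\,\cdot)|_N$ is a
continuous map from $R$ to the discrete dual of $N$, and is therefore
trivial; the other side is symmetric. By the structure theorem for
locally compact abelian groups \cite[\S9]{hr}, every neighborhood of $0$
contains a compact subgroup $N$ such that $R/N$ is a Lie group.

A connected abelian Lie group has the form
$$G=\R^d/\Lambda,\qquad \Lambda=\Z^m\times\{0\},\quad 0\le m\le d.$$
A continuous ring multiplication on $G$ lifts uniquely to a continuous
map $c\colon\R^d\times\R^d\to\R^d$ with $c(0,0)=0$. Since $\Lambda$ is discrete,
$c$ is bilinear and $\Lambda$ annihilates $\la\R^d,c\ra$. Conversely, each
such $c$ defines a ring $\la G,c\ra$. Real algebras are the case $m=0$. We
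call $c$ \emph{rational} if $c(\Q^d,\Q^d)\subseteq\Q^d$.

\begin{Th}\label{main}
\begin{enumerate}
\item The ring $\la G,c\ra$ is approximable by finite rings from $\V$ iff
$c$ is a limit of rational bilinear maps $c'$ such that $\la\R^d,c'\ra$ is
nilpotent, belongs to $\V$, and is annihilated by $\Lambda$.
\item A connected locally compact ring $R$ is approximable by finite rings
from $\V$ iff the condition in (1) holds for $R/N$ whenever $N$ is a compact
subgroup and $R/N$ is a Lie group.
\end{enumerate}
\end{Th}

\begin{Cor}\label{allrings}
A real algebra is approximable by finite, not necessarily associative,
rings iff it is nilpotent.
\end{Cor}

\pf{Proof} The vanishing of all products of $2^d$ factors passes to limits.
Conversely, the nonzero structure constants in a triangular basis can be
replaced by nearby rationals. \done

\exa{4} Let $A$ be a real algebra in which all products of three factors
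vanish. Extend a basis of $A^2$ to a basis of $A$ and replace the nonzero
structure constants by nearby rationals. Triple products still vanish.
Hence $A$ is approximable by finite associative rings, whether or not it
has a rational form itself.

\bigskip
For the necessity in Theorem \ref{main} we use nonstandard analysis in a
sufficiently saturated universe. Give $\R^d$ the Euclidean norm and $G$ the
quotient norm. By \cite[Theorem 2 and Proposition 7]{ggh}, if $\la G,c\ra$ is
approximable by finite rings from $\V$, then there are a hyperfinite ring
$F\in\ns\V$ and an internal map $j\colon F\to\ns G$ with the following
properties. The set $F_b=\{x\mid |jx|\mbox{ is finite}\}$ is closed under $+$
and $\times$, and the standard part $\iota$ of $j$ is a homomorphism of $F_b$ onto
$\la G,c\ra$.

Subtraction is not in the signature, so we pass to the subring
$\Gamma=F_b-F_b$. The formula $\iota(x-y)=\iota x-\iota y$ extends $\iota$ to a ring
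homomorphism on $\Gamma$. For each $a\in F$ choose internally a
representation $a=x-y$ in $F$ that minimizes $|jx|+|jy|$. Denote the minimum
by $\rho(a)$ and put $j'a=jx-jy$. Then $\Gamma=\{a\mid\rho(a)\mbox{ is finite}\}$,
and
\begin{equation}\label{proper}
j'a\approx\iota a,\qquad |\iota a|-1\le\rho(a)\le|\iota a|+1\qquad(a\in\Gamma).
\end{equation}
For the last inequality, add to both $x$ and $y$ an element $u\in F_b$ with
$\iota u=-\iota y$.

The first lemma replaces $j'$ by an exactly additive map.

\begin{Lm}\label{lattice}
There are an internal lattice $L$ with $\ns\Z^d\subseteq L\subseteq\ns\Q^d$
and an additive map $\psi\colon\Gamma\to\ns G$ such that
\begin{enumerate}
\item $\psi a\approx\iota a$ for all $a\in\Gamma$;
\item the restriction of $\psi$ to each internal subset of $\Gamma$ is internal;
\item $\psi(\Gamma)=L_b/\Lambda$, where $L_b$ is the set of finite vectors of $L$.
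\end{enumerate}
\end{Lm}

\pf{Proof} Lift a basis of the free abelian group $\Z^d/\Lambda$ to $\Gamma$. The
standard integer combinations of the lifts form a group $\Delta$, which
$\iota$ maps isomorphically onto $\Z^d/\Lambda$. Let $X=\{a\mid\rho(a)\le d+1\}$.
By (\ref{proper}), $X$ contains the $\iota$-preimage of the image of $[0,1]^d$.
Hence $\Gamma=X+\Delta$. Moreover, every internal subset of $\Gamma$ has bounded
image under $\iota$, so it is covered by finitely many $\Delta$-translates of $X$
and has finite intersection with $\Delta$.

Apply this to $X-X$ and $X+X-X$. The relations $x-y\in\Delta$ and
$x+y-z\in\Delta$ on $X$ are then seen to be internal. Thus $Q=\Gamma/\Delta$,
regarded as a quotient of $X$, is a hyperfinite abelian group. The
projection onto $Q$ is internal on each internal subset of $\Gamma$.

Choose representatives in $X$ internally and apply $j'$. This gives an
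internal map $h\colon Q\to\ns(\R^d/\Z^d)$. The element
$h(q)+h(q')-h(q+q')$ has a unique infinitesimal lift
$\omega(q,q')\in\ns\R^d$. The map $\omega$ is internal, and by uniqueness
$$\omega(q,q')+\omega(q+q',q'')=\omega(q',q'')+\omega(q,q'+q'').$$
Let $b(q)$ be the average of $\omega(q,\cdot)$ over $Q$; it is infinitesimal.
Averaging the identity over $q''$ gives
$\omega(q,q')=b(q)+b(q')-b(q+q')$. So $\eta=h-b$ is an internal homomorphism.
Its image is a hyperfinite subgroup of the torus, and therefore equals
$L/\ns\Z^d$ for a lattice $L$ as in the statement.

Let $\psi a$ be the point of $\ns G$ over $\eta(a+\Delta)$ that is nearest to
$j'a$. Then (1) and (2) hold. Only one point over $\eta(a+\Delta)$ is
infinitely close to $\iota a$, so $\psi$ is additive and agrees with $\iota$ on
$\Delta$. Thus $\psi(\Gamma)$ is a subgroup of $L_b/\Lambda$ that contains
$\Z^d/\Lambda$ and maps onto $L/\ns\Z^d$. This proves (3). \done

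\begin{Lm}\label{product}
There is a biadditive map $c_L\colon L_b\times L_b\to L_b$, internal on internal
subsets, such that $c_L(u,v)\approx c(u,v)$ and $\Lambda$ annihilates
$\la L_b,c_L\ra$. The quotient ring $L_b/\Lambda$ belongs to $\V$.
\end{Lm}

\pf{Proof} The group $H=\ker\psi$ lies in $\{a\mid\rho(a)\le1\}$, so it is
internal. For $a\in\Gamma$, the sets $\psi(aH)$ and $\psi(Ha)$ are internal
subgroups of $\ns G$. They consist of infinitesimals, because $\iota(H)=0$.
Some neighborhood of $0$ in $G$ contains no nonzero subgroup, so by transfer
both are zero. Hence $H$ is an ideal of $\Gamma$, and
$L_b/\Lambda\cong\Gamma/H$ is a ring in $\V$. Since $\iota$ is multiplicative, the
product of the classes of $u,v\in L_b$ has a representative infinitely
close to $c(u,v)$. Call it $c_L(u,v)$. It is unique, which gives
biadditivity and the assertion about $\Lambda$. Internality follows from
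(\ref{proper}) and Lemma \ref{lattice}(2). \done

\pf{Proof of Theorem \ref{main}} (1) ($\Rightarrow$) By Hermite's theorem there
is a constant $\gamma=\gamma(d)$ such that every lattice in $\R^d$ has a basis
with $\prod|v_i|\le\gamma|\det(v_1,\dots,v_d)|$. Take such a basis of $L$, with
$|v_1|\le\dots\le|v_d|$. Cramer's rule and Hadamard's inequality give
\begin{equation}\label{reduced}
|t_i|\,|v_i|\le\gamma\,|t_1v_1+\dots+t_dv_d|\qquad(t_1,\dots,t_d\in\ns\R).
\end{equation}
All the $v_i$ are infinitesimal. Otherwise some $u=tv_i$ with $0<t\le1/2$
would be finite and not infinitesimal, and by (\ref{reduced}) its distance
from $L$ would be at least $|u|/\gamma$. But $\iota$ is onto, so every finite vector
is infinitely close to $L$.

Let $\tilde c$ be the $\ns\R$-bilinear map that agrees with $c_L$ on the pairs
$(v_i,v_l)$. Its structure constants lie in $\ns\Q$. If $\sum k_iv_i\in L_b$, then by
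(\ref{reduced}) the internal box of lattice points $\sum l_iv_i$ with
$|l_i|\le|k_i|+1$ lies in $L_b$. Internal induction in such boxes shows that
$\tilde c=c_L$ on $L_b\times L_b$. In particular $\Lambda$ annihilates $\tilde c$.
Evaluating at vectors of $L$ infinitely close to the standard basis, we see
that the structure constants of $\tilde c$ are infinitely close to those of $c$.

It follows that $|\tilde c(u,v)|\le M|u||v|$ for a standard $M$. If $v_k$ occurs in
$\tilde c(v_i,v_l)\in L$, its coefficient is a nonzero integer. So by
(\ref{reduced})
$$|v_k|\le\gamma M|v_i||v_l|<\min(|v_i|,|v_l|).$$
Thus the basis is triangular, and all products of $2^d$ factors vanish.

Let $p=0$ be an identity of $\V$. Evaluate $p$, using $\tilde c$, at standard
integer combinations of the $v_i$. The value is infinitesimal and lies in
$\Lambda$, so it is $0$. As a function of the coefficients of the arguments, $p$
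is a polynomial of standard degree over $\ns\R$. It vanishes at all standard
integer points, so it vanishes identically. By Hilbert's basis theorem,
membership of $\la\R^d,c'\ra$ in $\V$ is expressed by finitely many
polynomial equations in the structure constants, and $\tilde c$ satisfies them.
Transfer now gives, for each standard $\e>0$, a map $c'$ of the required kind
within $\e$ of $c$.

($\Leftarrow$) Given $C$ and $\e$, choose $c'$ so that the two products on $G$
differ by less than $\e$ on $C\times C$. Take a triangular basis of
$\la\Q^d,c'\ra$ that starts with a basis of $\Lambda$. Apply Proposition
\ref{tri} with $S=\Z$ and $N$ a large common multiple of the denominators. Then
$M=L_N/\Lambda$ is a discrete $\e$-dense subring of $\la G,c'\ra$, and $M\in\V$.

Let $C'$ be the closed $\e$-neighborhood of $C$. The group $M$ is finitely
generated, so for some positive integer $q$ the finite set $M\cap C'$ maps
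injectively to the finite ring $F=M/qM$. Let $j\colon F\to M$ select
representatives, taking them in $C'$ whenever possible. Then $j(F)$ contains
$M\cap C'$. Let $jx,jy\in C$. If $jx+jy\in C$, then $j(x+y)=jx+jy$. If
$c(jx,jy)\in C$, then $c'(jx,jy)$ lies in $M\cap C'$ and so equals $j(xy)$. Hence
$\la F,j\ra$ is a $(C,\e)$-approximation.

(2) The projection $R\to R/N$ is proper. So composing with it turns
sufficiently precise approximations of $R$ into approximations of $R/N$.
Conversely, given $C$ and $W$, choose a neighborhood $W'$ and a compact
subgroup $N$ with $W'+N\subseteq W$ and $R/N$ a Lie group. Take an approximation
of $R/N$ for the images of $C$ and $W'$, and compose it with any set-theoretic
section $R/N\to R$. The result is a $(C,W)$-approximation of $R$. \done

\section{Diophantine equations and finite approximations}

In this section ``approximable'' means approximable by finite associative
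rings. We show that the rationality condition in Theorem \ref{main} can
express an arbitrary system of polynomial equations.

\begin{Th}\label{univ}
Let $\xi$ be a real solution of a finite system of polynomial equations over
$\Z$. There is an associative real algebra $A_\xi$ with $A_\xi^{11}=0$ that is
approximable iff $\xi$ is a limit of rational solutions of the system. Its
structure constants are the values at $\xi$ of integer polynomials that can
be computed from the system.
\end{Th}

\exa{5} Take the equation $x^2=2$. The algebra $A_{\sqrt2}$ is nilpotent and is
not approximable. By Theorem \ref{local} and Corollary \ref{allrings}, its
multiplicative semigroup is approximable by finite semigroups, and the
algebra itself by finite non-associative rings.

\begin{Cor}\label{h10}
From a nonconstant polynomial $P$ over $\Z$ one can compute a nilpotent
associative real algebra, with structure constants in $\Z[\sqrt2]$, that is
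approximable iff $P$ has a rational zero.
\end{Cor}

\pf{Proof} Let $P^h(y_0,y)$ be the homogenization of $P(y)$. Apply Theorem
\ref{univ} to the equation $P^h(t^2-2,y)=0$ and its solution $\xi=(\sqrt2,0)$. A
rational solution gives the rational zero $y/(t^2-2)$ of $P$. A rational zero $a$
gives rational solutions $(t,(t^2-2)a)$ that tend to $\xi$. \done

The preprint \cite{oa} states that no algorithm decides whether an integer
polynomial has a rational zero. Granting this, no algorithm decides
approximability of the algebras in Corollary \ref{h10}.

We construct $A_\xi$ in three steps.

\medskip\noindent
{\bf The configuration.} Introduce unknowns for the intermediate results of
the computations in the system. We may then assume that the unknowns are
$x_0=0,x_1=1,x_2,\dots,x_n$ with $n\ge2$, that every equation is
$x_i+x_l=x_k$ or $x_ix_l=x_k$, and that $x_0+x_1=x_1$ is one of them. The new
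unknowns are integer polynomials in the old ones, so the property of being
a limit of rational solutions is unchanged.

Consider the projective plane of $Y=\R^3$, with affine coordinates
$(\alpha,\beta)$. Take the points $P_{il}=(\xi_i:\xi_l:1)$ for $0\le i,l\le n$, and
$H=(1:0:0)$, $V=(0:1:0)$, $E=(1:-1:0)$. Take the following lines, and prescribe
the incidences shown.
\begin{center}
\begin{tabular}{ll}
line & prescribed points\\ \hline
the line at infinity & $H,V,E$\\
$\alpha=\xi_i$, for each $i$ & $V$ and all $P_{il}$\\
$\beta=\xi_l$, for each $l$ & $H$ and all $P_{il}$\\
$\alpha=\beta$ & all $P_{ii}$\\
$\alpha+\beta=\xi_k$, for each equation $x_i+x_l=x_k$ & $E,P_{il},P_{k0}$\\
$\beta=\xi_i\alpha$, for each equation $x_ix_l=x_k$ & $P_{00},P_{1i},P_{lk}$
\end{tabular}
\end{center}
We regard these as indexed families of subspaces $P_p$ and $L_\ell$ of $Y$;
different indices may give the same subspace. Let $I$ be the set of
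prescribed pairs $(p,\ell)$. There are at least eight indices $\ell$, and each
point is prescribed to lie on two distinct lines. A \emph{realization} is any
family of points $P'_p$ and lines $L'_\ell$ with $P'_p\subset L'_\ell$ for all
$(p,\ell)\in I$.

\begin{Lm}\label{staudt}
Suppose that, arbitrarily near this configuration, there are realizations
all of whose points are rational in some basis of $Y$ (which may depend on
the realization). Then $\xi$ is a limit of rational solutions.
\end{Lm}

\pf{Proof} The points $H,V,P_{00},P_{11}$ form a projective frame. Apply to a
nearby realization the projective map that returns these four points to
their original places. This map is near the identity, and it makes the
coordinates of all the points rational. The lines through $V$ and $H$, with the
diagonal, force $P'_{il}=(\xi'_i:\xi'_l:1)$, where $\xi'$ is near $\xi$, $\xi'_0=0$ and
$\xi'_1=1$. The line at infinity and the line for $x_0+x_1=x_1$ force $E'=E$. The
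remaining incidences say that $\xi'$ solves the system. \done

\noindent
{\bf The algebra of the configuration.} Choose vector spaces $X_p$ whose
dimensions $n_p$ are distinct powers of $2$, and one dimensional spaces $T_\ell$.
Put $X=\bigoplus X_p$ and $T=\bigoplus T_\ell$. Let $B$ be the graded algebra with
unit whose components are
$$B_0=\R,\qquad B_1=X\oplus Y\oplus T,\qquad
B_2=\bigoplus_pW_p\oplus\bigoplus_\ell W_\ell,$$
$$B_3=\bigoplus_{(p,\ell)\in I}X_p\otimes(Y/L_\ell)\otimes T_\ell,$$
where $W_p=X_p\otimes(Y/P_p)$ and $W_\ell=(Y/L_\ell)\otimes T_\ell$. The products
$X_pY$ and $YT_\ell$, and for $(p,\ell)\in I$ the products $W_pT_\ell$ and $X_pW_\ell$,
are given by the natural projections. All other products of summands of
positive degree are zero. This algebra is associative, since both
bracketings of $xyt$ give the same class of $x\otimes y\otimes t$.

\medskip\noindent
{\bf Seven skew commuting variables.} Let $e_1,\dots,e_r$ be the basis of a
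group $\Z^r$ of \emph{weights}. Assign one basis vector to $Y$, one to each $X_p$,
and one to each $T_\ell$. Assign the remaining seven, indexed by
$J=\{r-6,\dots,r\}$, to new variables $z_k$. The \emph{degree} of a weight is the
sum of its coordinates. The algebra
$$B\otimes\R[z_k\mid k\in J]/(z_k^2\mid k\in J)$$
is graded by $\Z^r$. Choose distinct primes $q_{ki}$ for $k\in J$ and $i<k$. Multiply
the product of elements of weights $u$ and $v$ by
$$\theta(u,v)=\prod_{k\in J}\prod_{i<k}q_{ki}^{u_kv_i}.$$
Since $\theta$ is a bicharacter, the new multiplication $\mu$ is associative. Denote
the resulting algebra by $D$, and let $A=A_\xi$ be its part of positive degree.

The algebra $A$ is generated in degree $1$ and has no component of degree above
$10$. Each $P_p$ has a spanning vector with a coordinate identically equal to $1$,
and each $L_\ell$ has an equation with such a coefficient. So we can choose bases
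in which the structure constants are integer polynomials in $\xi$.

If $a$ has weight $v$, then $z_ka=\chi_k(v)az_k$, where
$\chi_k(v)=\theta(e_k,v)/\theta(v,e_k)$. The character $\chi_k$ is positive, and unique
factorization gives
\begin{equation}\label{char}
\chi_k(v)=1\iff v\in\Z e_k.
\end{equation}

The variables $z_k$ serve to restrict the deformations of $D$. A multilinear map
on $D$ (a cochain) \emph{has weight} $w$ if it adds $w$ to the sum of the weights of
its arguments. The Hochschild differential, given by
\begin{align*}
\partial\psi(a,b)&=a\psi(b)-\psi(ab)+\psi(a)b,\\
\partial\f(a,b,c)&=a\f(b,c)-\f(ab,c)+\f(a,bc)-\f(a,b)c,
\end{align*}
preserves weights. Call $w$ \emph{bad} if $w\ne0$ and $\deg w\le0$.

\begin{Lm}\label{cohom}
Every cocycle $\f\colon D\times D\to D$ of bad weight $w$ is a coboundary.
\end{Lm}

\pf{Proof} Assume $\f\neq0$. Then $-2\le w_k\le1$ for $k\in J$, and
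$\sum_{i\notin J}w_i\ge-6$. There is a $k\in J$ with $w_k\ne1$ and $w\notin\Z e_k$.
Indeed, if $w\in\Z e_l$ for some $l\in J$, any other $k$ will do. Otherwise it is
enough to note that the seven $w_k$ cannot all equal $1$, because $\deg w\le0$.

Fix this $k$ and write $z=z_k$, $\chi=\chi_k$, $\kappa=\chi(w)$. By (\ref{char}),
$\kappa\ne\pm1$. Call the $k$th coordinate of a weight its \emph{height}. Then
$D=S\oplus Sz$, where $S$ is the subalgebra of height $0$.

On $\tilde D=D\oplus\epsilon D$ define the associative product
$$(a+\epsilon a')(b+\epsilon b')=ab+\epsilon(\f(a,b)+a'b+ab').$$
It is graded if $\epsilon$ has weight $-w$. The cocycle $\f$ is a coboundary iff the
projection $\tilde D\to D$ has a multiplicative linear section. So it suffices to
lift $S$ isomorphically to a subalgebra of $\tilde D$, and $z$ to an element $\tilde z$,
so that $\tilde z^2=0$ and $\tilde zs=\chi(v)s\tilde z$ for each lifted $s$ of weight $v$.
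Consider three cases.

a) $w_k=-2$. The parts of $\tilde D$ of heights $0$ and $1$ are $S$ and $Sz$, so only
$z^2=0$ needs proof. In $\tilde D$ we have $z^2=\epsilon a$, with $a\in S$ of weight
$w+2e_k$. Since $z$ commutes with $z^2$, we get $(\kappa-1)az=0$. Hence $a=0$.

b) $w_k=-1$. The part of height $0$ is again $S$. Now $z^2=\epsilon az$, with $a\in S$
of weight $w+e_k$. The element $\tilde z=z-\epsilon a/(1+\kappa)$ has weight $e_k$ and
square $0$. For $s\in S$ of weight $v$ write $\tilde zs=\chi(v)s\tilde z+\epsilon b$, where
$b\in S$ has weight $v+w+e_k$. Then
$$0=\tilde z(\tilde zs)=\chi(v)(1+\kappa)\,\epsilon bz,$$
so $b=0$.

c) $w_k=0$. There is nothing of height $2$, so $z^2=0$. Right multiplication by
$z$ maps the part $\tilde S=S\oplus\epsilon S$ of height $0$ bijectively onto the part
of height $1$. Hence $zs=\sigma(s)z$ defines an endomorphism $\sigma$ of the graded
algebra $\tilde S$. In weight $v$, it acts on the subspace $\epsilon S_{v+w}$ as
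$\kappa\chi(v)$ and on the quotient $S_v$ as $\chi(v)$. These numbers differ, so the
$\chi(v)$-eigenspace in weight $v$ projects isomorphically onto $S_v$. The sum of these
eigenspaces is the required subalgebra. \done

The next lemma is an argument of Nijenhuis and Richardson \cite{nr}, applied
only to the bad weights.

\begin{Lm}\label{deform}
For every associative multiplication $\nu$ on $D$ near enough to $\mu$, there is a
$g\in GL(D)$ such that the transported multiplication $g\nu$ has no component of bad
weight. Moreover, $g\to1$ as $\nu\to\mu$.
\end{Lm}

\pf{Proof} Write $\f_-$ for the sum of the components of bad weight of a cochain
$\f$, and $C^i_-$ for the space of $i$-cochains with $\f=\f_-$. Choose a decomposition
$C^2_-=\partial C^1_-\oplus U$. By Lemma \ref{cohom}, $\partial$ is injective on $U$.

Consider the component of $(g\nu)_-$ in $\partial C^1_-$ as a function of $(g,\nu)$. It
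vanishes at $(1,\mu)$. Its derivative in $g$ at that point is
$\psi\mapsto-\partial\psi_-$, which is onto. By the implicit function theorem there is a
$g$, tending to $1$ as $\nu\to\mu$, such that $\f=g\nu-\mu$ satisfies $\f_-\in U$.
Associativity of $g\nu$ means that
$$\partial\f(a,b,c)=\f(\f(a,b),c)-\f(a,\f(b,c)).$$
A sum of two weights can be bad only if one of them is bad. Therefore
$$\|\f_-\|\le M_1\|\partial\f_-\|\le M_2\|\f\|\,\|\f_-\|,$$
with constants independent of $\nu$. When $\|\f\|$ is small this forces $\f_-=0$. \done

\pf{Proof of Theorem \ref{univ}} If rational solutions $\xi'$ tend to $\xi$, the
structure constants of $A_{\xi'}$ are rational and tend to those of $A_\xi$. So $A_\xi$ is
approximable by Theorem \ref{main}.

Conversely, let $A$ be approximable. By Theorem \ref{main} there is a rational
nilpotent associative multiplication $c'$ on $A$ as near the original one as we
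wish. Extend $c'$ to a multiplication $\nu$ on $D=\R\oplus A$ with unit $1$, and apply
Lemma \ref{deform}. Then $g\nu$ is the sum of a component $\nu_0$ of weight $0$ and
components of positive degree. The multiplication $\nu_0$ is associative, graded by
$\Z^r$, and near $\mu$. We shall use finitely many times the fact that injectivity
and surjectivity of linear maps are open conditions.

Both $A$ and $gA$ are nilpotent ideals of codimension one in the unital algebra
$\la D,g\nu\ra$. Their sum is nilpotent, so they coincide. Let $A_i$ be the component of
degree $i$. Since $\nu_0(A_1,A_i)$ still spans $A_{i+1}$, the $i$th power of $\la A,g\nu\ra$ is
$\bigoplus_{l\ge i}A_l$. Hence the bilinear map $A/A^2\times A/A^2\to A^2/A^3$ defined by
$c'$ is isomorphic to $\nu_0\colon A_1\times A_1\to A_2$. Thus the latter map has rational
coefficients in suitable bases of $A_1$ and $A_2$. From now on all products refer to
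$\nu_0$.

First we recover a realization. For reasons of weight,
$XX=XT=TX=TT=YY=0$. The space $L'_\ell=\{y\in Y\mid yT_\ell=0\}$ is two dimensional and
near $L_\ell$. For each $p$ choose prescribed lines with $L_{\ell_1}\neq L_{\ell_2}$, and put
$P'_p=L'_{\ell_1}\cap L'_{\ell_2}$. By openness, no nonzero element of $W_p$ is killed on
the right by both $T_{\ell_1}$ and $T_{\ell_2}$. The identities $(xy)t=x(yt)$ and
$(yx)t=y(xt)$ therefore give
$$X_pP'_p=0,\qquad YX_p=0.$$
The map $X_p\otimes Y\to W_p$ is still onto. Comparing dimensions, we see that it
induces an isomorphism
\begin{equation}\label{iso}
X_p\otimes(Y/P'_p)\cong W_p.
\end{equation}
If $(p,\ell)\in I$, no nonzero element of $W_\ell$ is killed on the left by $X_p$. The
identities $x(yt)=(xy)t$ and $x(ty)=(xt)y$ then give
$$P'_p\subset L'_\ell,\qquad T_\ell Y=0.$$
So $(P'_p,L'_\ell)$ is a realization near the original one. Every $\ell$ occurs in $I$,
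and hence $TB_1=0$.

It remains to show that the points $P'_p$ are rational in some basis. Extend
scalars to $\CC$, keeping the notation. The rational bases found above define a
semilinear action of ${\rm Aut}(\CC)$ on $A_1$ and $A_2$ that respects the product.
Every invariant subspace is defined over $\Q$, as its reduced echelon basis shows.

If $v\in B_1$, then $\{u\in A_1\mid uv=0\}$ contains $T$ and has dimension at least $8$.
Suppose instead that $v\in A_1$ has a nonzero $z_k$-coordinate. By openness, right
multiplication by $z_k$ is injective on $B_1$, so the grading gives $uv\ne0$ for all
nonzero $u\in B_1$. In this case the dimension is at most $7$. It follows that $B_1$ is
invariant. Since $\bigcap P'_p=\bigcap L'_\ell=0$, the products computed above give
$$X=\{v\in B_1\mid B_1v=0\},\qquad T=\{v\in B_1\mid vB_1=0\}.$$
So $X$ and $T$ are invariant too. Thus $Y\cong B_1/(X\oplus T)$ acquires a rational
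structure, compatible with its real structure, and the product $X\times Y\to A_2$ is
defined over $\Q$. For $y\ne0$, (\ref{iso}) gives
$$\dim\{x\in X\mid xy=0\}=\sum_{p\,:\ y\in P'_p}n_p.$$
The $n_p$ are distinct powers of $2$, so this invariant number determines which of
the $P'_p$ contain $y$. Hence each $P'_p$ is invariant, and therefore rational. Lemma
\ref{staudt} now shows that $\xi$ is a limit of rational solutions. \done

\end{document}
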